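\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Pro}{\operatorname{\mathbb{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tf}{\tilde f}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\relu}{relu}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\title{Compressive Phase Retrieval with Deep Generative Priors:\\ A Short Proof of Global Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

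\begin{document}
\maketitle

\begin{abstract}
Hand, Leong and Voroninski proved that subgradient descent with a negation step recovers a signal in the range of a random ReLU network from phaseless measurements, with a sample complexity linear in the latent dimension up to logarithmic factors. We give a short, self-contained proof of their theorem. The main observation is that the idealized objective is a quadratic minus a convex function. This gives a descent inequality at every nonzero point, so the proof needs no Lipschitz bound on the idealized gradient and no analysis of escape from the origin. A monotonicity estimate for one scalar function replaces the study of the spurious critical point. The resulting theorem is also stronger. For a network of depth $d$, the accuracy required in the two deterministic hypotheses is relaxed from order $d^{-102}$ to $d^{-6}$, the admissible relative noise grows from order $d^{-48}$ to $d^{-4}$, and the normalized step size may be as large as $1/2$.
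\end{abstract}

\section{Introduction}

Phase retrieval is the problem of reconstructing a signal from the magnitudes of linear measurements. When there are fewer measurements than unknowns, some prior on the signal is needed. Sparsity is the classical choice, but the standard efficient algorithms then require a number of generic measurements that is quadratic in the sparsity level. Another choice is to assume that the signal lies in the range of a generative network $G:\R^k\to\R^n$. Hand, Leong and Voroninski \cite{HLV20} showed that this prior avoids the quadratic cost. For an expansive Gaussian ReLU network of fixed depth, a subgradient method recovers the signal from any nonzero starting point once the number of measurements is proportional to $k$, up to logarithmic factors.

Their proof compares the objective with an idealized one, whose critical points are the latent code $x_*$, a negative multiple $-\rho_dx_*$, and the origin. It shows that the iterates leave a ball around the origin and that the idealized gradient is Lipschitz outside this ball. It then locates all points where that gradient is small, estimates $\rho_d$, and compares objective values near $x_*$ and $-\rho_dx_*$. A contraction estimate near $x_*$ finishes the argument. Several of these steps rest on further lemmas from \cite{HV17,HHHV18}.

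In this work we prove the same theorem, with weaker hypotheses, by a much shorter route. Three observations are responsible.
\begin{enumerate}
\item After rescaling, the idealized objective is $\frac12\|x\|^2-\|x\|K(\cos\angle(x,x_*))$ for a scalar function $K$, and the subtracted term is convex in $x$. The quadratic upper bound needed for descent therefore holds globally, although the gradient is not Lipschitz near the origin.
\item The single bound $K'\ge 1/(6d^3)$ on $[-\frac12,1]$ shows that a nearly critical point which survives the negation step is close to $x_*$. The point $-\rho_dx_*$ never has to be located.
\item The map $y\mapsto|Ay|$ obeys the same inequality as a ReLU layer, with one constant changed. Iterating this inequality gives both the global approximation of the gradient and the local contraction.
\end{enumerate}
The only outside result used in the deterministic proof is the description of the Clarke subdifferential by limits of gradients. We also give a short proof that Gaussian matrices satisfy the two deterministic hypotheses.

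\subsection{Related Work}

\paragraph{Phase retrieval:} Without a prior, the amplitude-based least squares objective with nonnegative data is a convex quadratic minus a convex function. This is what makes the Gerchberg--Saxton iteration a majorization--minimization method; see \cite{QBP15}. Composition with a deep network destroys this structure, and our first observation is that it reappears in the idealized objective. A short local analysis of subgradient descent without a prior is given in \cite{HLV20b}.

\paragraph{Signal recovery with generative priors:} Bora, Jalal, Price and Dimakis \cite{BJPD17} studied compressed sensing by least squares in the latent space. Hand and Voroninski \cite{HV17} analyzed the landscape of this problem for random networks. Huang, Hand, Heckel and Voroninski \cite{HHHV18} proved convergence of the algorithm below for linear measurements, and \cite{HLV18,HLV20} treated phaseless measurements. Later work weakened the assumptions on the layer widths \cite{DRZ20,Cocola22} while relying on the earlier convergence analysis. We know of no previous simplification of that analysis.

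Several of our ingredients come from this literature. The overall plan (approximate, descend, negate, contract) and the form of the local estimate are those of \cite{HHHV18,HLV20}. The layer-by-layer expansion, the decay of the iterated angles and the resulting bound of order $d^{-3}$ go back to \cite{HV17}; we reprove what we need. The function $K$ is a composition of arc-cosine kernels \cite{CS09} and their analogue for the absolute value. Monotonicity and convexity of such kernels are familiar from \cite{DFS16}. Daras, Dagan, Dimakis and Daskalakis \cite{DDDD22} used a compact form of the idealized objective, for linear measurements, to study Langevin dynamics.

\subsection{Compressive Phase Retrieval with a Generative Prior}

Let $W_i\in\R^{n_i\times n_{i-1}}$ with $k=n_0<n_1<\dots<n_d=n$, and let
\[
G(x)=\relu(W_d\cdots\relu(W_2\relu(W_1x))\cdots),
\]
where $\relu(t)=\max(t,0)$. Scalar functions act on vectors entrywise. We know $G$ and a matrix $A\in\R^{m\times n}$, and we observe $b_*=|AG(x_*)|+\eta$, where $x_*\ne0$ is unknown and $\eta$ is arbitrary noise. The objective is
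\[
f(x)=\tfrac12\big\||AG(x)|-b_*\big\|^2 .
\]

\subsection{Deterministic Conditions on the Network and the Measurements}

Write $W_{+,x}=\diag(\one(Wx>0))W$ and $A_z=\diag(\sgn(Az))A$, with $\sgn0=0$. For nonzero $x,y$, let $\hat x=x/\|x\|$ and $\theta=\angle(x,y)$. Let $M_{\hat x\leftrightarrow\hat y}$ be the matrix that exchanges $\hat x$ and $\hat y$ and vanishes on the orthogonal complement of their span. It is symmetric and has norm one. Put
\[
Q_{x,y}=\frac{\pi-\theta}{2\pi}I+\frac{\sin\theta}{2\pi}M_{\hat x\leftrightarrow\hat y},
\qquad
\Phi_{x,y}=\frac{\pi-2\theta}{\pi}I+\frac{2\sin\theta}{\pi}M_{\hat x\leftrightarrow\hat y},
\]
and let $\Phi_{x,y}=0$ if $x=0$ or $y=0$.

\begin{defn}[\cite{HV17}]
A matrix $W$ satisfies the \textbf{Weight Distribution Condition (WDC)} with constant $\epsilon>0$ if $\|W_{+,x}^\T W_{+,y}-Q_{x,y}\|\le\epsilon$ for all nonzero $x,y$.
\end{defn}

\begin{defn}[\cite{HLV18,HLV20}]
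Let $L=33$. The matrix $A$ has the \textbf{Range Restricted Concentration Property (RRCP)} for $G$ with constant $\epsilon>0$ if
\[
|\ip{(A_z^\T A_w-\Phi_{z,w})u}{v}|\le L\epsilon\|u\|\|v\|
\]
whenever $z,w$ lie in the range of $G$ and each of $u,v$ is a difference of two points of that range.
\end{defn}

\subsection{Algorithm}

The algorithm of \cite{HLV20} starts from any $x_0\ne0$ and has a fixed step size $\alpha>0$. For $t\ge0$ it sets
\begin{equation}\label{alg}
\bar x_t=\begin{cases}-x_t&\text{if }f(-x_t)<f(x_t),\\ x_t&\text{otherwise,}\end{cases}
\qquad
x_{t+1}=\bar x_t-\alpha v_t,
\end{equation}
where $v_t$ is any element of the Clarke subdifferential $\partial f(\bar x_t)$.

\subsection{Main Results}

\begin{thm}[Deterministic Convergence Guarantee]\label{main}
There are universal constants $c_0,C_0>0$ with the following property. Let $d\ge2$, and suppose that the WDC holds for every $W_i$ and the RRCP holds for $A$, all with constant $\epsilon$. Let $\delta$ satisfy
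\begin{equation}\label{delta}
d^2\epsilon+\frac{2^{d/2}\|\eta\|}{\|x_*\|}\le\delta\le\frac{c_0}{d^4}.
\end{equation}
Let $0<\alpha\le2^{d-1}$ and $\tau=1-\frac78\frac{\alpha}{2^d}$. Then every run of \eqref{alg} satisfies the following.
\begin{enumerate}
\item For some integer $0\le N\le\dfrac{2^{2d}f(x_0)}{\alpha\delta^2\|x_*\|^2}$, we have $\|x_N-x_*\|\le C_0d^3\delta\|x_*\|$.
\item For all $t\ge N$,
\begin{align*}
\|x_t-x_*\|&\le\tau^{t-N}\|x_N-x_*\|+\tfrac{16}{7}\,2^{d/2}\|\eta\|,\\
\|G(x_t)-G(x_*)\|&\le1.1\cdot2^{-d/2}\|x_t-x_*\|.
\end{align*}
\end{enumerate}
\end{thm}

One choice of $\delta$ gives the main theorem of \cite{HLV20}.\footnote{The statement in \cite{HLV20} has $f(x_*)$ in the bound on $N$. This is a misprint for $f(x_0)$, which is what the proof there gives. As printed, the bound would force $N=0$ for every starting point when $\eta=0$.}

\begin{cor}[{\cite[Theorem 3]{HLV20}}]\label{original}
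There are universal constants $c_1,c_2,c_3,C_4,C_5,C_6>0$ with the following property. Let $d\ge2$ and assume the WDC and RRCP with constant $0<\epsilon<c_1d^{-102}$. Suppose that $\|\eta\|\le c_22^{-d/2}d^{-48}\|x_*\|$ and $0<\alpha\le c_32^d/d^2$. Then for some $N\le C_42^{2d}f(x_0)/(d^6\alpha\epsilon\|x_*\|^2)$ and all $t\ge N$,
\begin{align*}
\|x_N-x_*\|&\le C_5d^{12}\sqrt\epsilon\,\|x_*\|+C_6d^92^{d/2}\|\eta\|,\\
\|x_{t+1}-x_*\|&\le\tau^{t+1-N}\|x_N-x_*\|+\vartheta\frac{2^{d/2}}{d^2}\|\eta\|,\\
\|G(x_{t+1})-G(x_*)\|&\le\frac{1.2}{2^{d/2}}\tau^{t+1-N}\|x_N-x_*\|+\frac{1.2}{d^2}\vartheta\|\eta\|,
\end{align*}
where $\tau$ is as above and $\vartheta=2c_3/(1-\tau)$.
\end{cor}

\begin{proof}
Take $c_3=1$ and $\delta=d^3\sqrt\epsilon+2^{d/2}\|\eta\|/\|x_*\|$. Then \eqref{delta} holds if $c_1,c_2$ are small. Apply Theorem~\ref{main}, and note that $\delta^2\ge d^6\epsilon$ and $\vartheta/d^2\ge16/7$.
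\end{proof}

Section~\ref{sec:gauss} verifies the hypotheses in the Gaussian model, with the following result.

\begin{cor}[Probabilistic Convergence Guarantee]\label{prob}
There are universal constants $c,C>0$ with the following property. Let $0<\epsilon\le\frac12$. Let each $W_i$ have i.i.d.\ $\mathcal N(0,1/n_i)$ entries, and let $A$ have i.i.d.\ $\mathcal N(0,1/m)$ entries independent of the weights. If
\[
n_i\ge C\epsilon^{-2}n_{i-1}\log(n_{i-1}/\epsilon)\quad(1\le i\le d),
\qquad
m\ge C\epsilon^{-2}k\log(n_1\cdots n_d/\epsilon),
\]
then the WDC and RRCP hold with constant $\epsilon$ with probability at least $1-\sum_{i=1}^de^{-c\epsilon^2n_i}-e^{-c\epsilon^2m}$. On this event, Theorem~\ref{main} and Corollary~\ref{original} apply whenever their remaining hypotheses hold.
\end{cor}

This contains \cite[Corollary 4]{HLV20}, which assumes $n_i\ge C_\epsilon n_{i-1}\log n_{i-1}$ and $m\ge C_\epsilon dk\log(n_1\cdots n_d)$ and allows a larger failure probability. (For $k=1$, the probability bound stated there is vacuous for a suitable choice of its constants.)

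\section{Proof of the Deterministic Convergence Guarantee}

Sections~\ref{sec:notation}--\ref{sec:prelim} set up the argument and state two lemmas, one on the function $K$ and one on the network. Section~\ref{sec:proof} deduces Theorem~\ref{main} from them, and Section~\ref{sec:supp} proves them.

\subsection{Notation}\label{sec:notation}

Norms are Euclidean for vectors and spectral for matrices. The symbol $O(a)$ denotes a quantity whose absolute value is at most a universal constant times $a$. We assume the hypotheses of Theorem~\ref{main} throughout this section. In particular, $d\epsilon\le c_0$ is as small as we wish. The implied constants do not depend on $c_0$.

Dividing $x_*$, $\eta$ and all iterates by $\|x_*\|$ turns a run of \eqref{alg} into a run for the rescaled problem. We may therefore assume $\|x_*\|=1$. Define normalized layers, with the measurement as the last one, by $H_0(x)=x$, $J_{0,x}=I$ and
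\begin{align*}
H_{i+1}(x)&=\sqrt2\,\relu(W_{i+1}H_i(x)),& J_{i+1,x}&=\sqrt2\,(W_{i+1})_{+,H_i(x)}J_{i,x}\qquad(0\le i<d),\\
H_{d+1}(x)&=|AH_d(x)|,& J_{d+1,x}&=A_{H_d(x)}J_{d,x}.
\end{align*}
Thus $H_i(x)=J_{i,x}x$ and $H_d=2^{d/2}G$. Write $H=H_{d+1}$ and $J_x=J_{d+1,x}$, and put
\[
e=2^{d/2}\eta,\qquad \mu=\alpha/2^d\le\tfrac12,\qquad \tf(x)=2^df(x)=\tfrac12\|H(x)-H(x_*)-e\|^2 .
\]
The iteration \eqref{alg} is unchanged when $(f,\alpha)$ is replaced by $(\tf,\mu)$.

Let $\lambda_i=1/\pi$ for $0\le i<d$ and $\lambda_d=2/\pi$. Define functions on $[-1,1]$ by
\[
\kappa_i(\cos\theta)=(1-\lambda_i\theta)\cos\theta+\lambda_i\sin\theta\quad(0\le\theta\le\pi),
\qquad K=\kappa_d\circ\dots\circ\kappa_0 .
\]
They are continuously differentiable on $[-1,1]$, since
\begin{equation}\label{kappa}
\kappa_i'(\cos\theta)=1-\lambda_i\theta\in[-1,1].
\end{equation}
For $x\ne0$ let $s_x=\ip{\hat x}{x_*}$. The idealized objective, up to an additive constant, is
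\[
\F(x)=\tfrac12\|x\|^2-\|x\|K(s_x),\qquad\F(0)=0 .
\]
Its gradient at $x\ne0$ is
\begin{equation}\label{h}
h_x=x-g_x,\qquad\text{where}\quad g_x=K(s_x)\hat x+K'(s_x)(x_*-s_x\hat x).
\end{equation}
The vector $x_*-s_x\hat x$ is orthogonal to $x$ and has norm $\sin\angle(x,x_*)$.

\subsection{Sketch of the Proof}

We first show that $\tf-\F$ has a small local Lipschitz constant. Convexity of $\|x\|K(s_x)$ then implies that each step decreases $\tf$ by a fixed amount, unless $h_{\bar x_t}$ is small. Since $\tf\ge0$, the latter must happen at some time $N$. The radial part of $h_{\bar x_N}$ forces $\|\bar x_N\|$ to be of order one. The negation step then keeps the angle between $\bar x_N$ and $x_*$ below $2\pi/3$, and the tangential part of $h_{\bar x_N}$ forces this angle to be small. Near $x_*$ every subgradient is close to $x-x_*$, so the remaining iterates contract.

\subsection{Preliminaries}\label{sec:prelim}

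As $y$ ranges over $\R^k$, the matrices $W_{i+1}J_{i,y}$ and $AJ_{d,y}$ take finitely many values. Call $x$ \emph{generic} if it is nonzero and is not orthogonal to any nonzero row of any of these matrices. By induction on $i$, the map $y\mapsto J_{i,y}$ is constant near a generic $x$. Hence $H_i$ is linear near $x$ with Jacobian $J_{i,x}$, and
\begin{equation}\label{grad}
\nabla\tf(x)=J_x^\T\big(H(x)-H(x_*)-e\big).
\end{equation}
The non-generic points lie in finitely many hyperplanes, and a segment with a generic endpoint contains only finitely many of them.

We use the following fact \cite[Theorem 2.5.1]{Clarke}. If $\phi:\R^k\to\R$ is locally Lipschitz and differentiable outside a null set $Z$, then $\partial\phi(x)$ is the convex hull of the limits of $\nabla\phi(y_j)$ along sequences $y_j\to x$ that avoid $Z$. Consequently, if $p$ and $q$ are continuous on an open set and $\|\nabla\tf(x)-p(x)\|\le q(x)$ at its generic points, then $\|v-p(x)\|\le q(x)$ for all $x$ in that set and all $v\in\partial\tf(x)$.

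The next two lemmas are proved in Section~\ref{sec:supp}.

\begin{lem}\label{kernel}
The function $K$ is convex, with $K(1)=1$, $\frac2\pi\le K\le1$ and $0\le K'\le1$. Moreover, $K'(s)\ge1/(6d^3)$ for $s\ge-\frac12$.
\end{lem}

\begin{lem}\label{jac}
Let $x,y$ be generic and $0\le i\le d+1$.
\begin{enumerate}
\item[(a)] $\|J_{i,x}^\T J_{i,x}-I\|=O(d\epsilon)$. In particular, $0.9\|p\|\le\|J_{i,x}p\|\le1.1\|p\|$ for all $p$, and $H_i$ is $1.1$-Lipschitz on $\R^k$.
\item[(b)] $\|J_x^\T J_y-I\|=O(d\epsilon+d\|x-y\|/\|x\|)$.
\item[(c)] $\|J_x^\T H(x_*)-g_x\|=O(d^2\epsilon)$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

\subsubsection{Control of the subgradients}

\begin{lem}\label{sub}
There are universal constants $C_1\ge1$ and $0<r_0\le\frac12$ such that the following hold with $\beta=C_1\delta$ and $\B=\{x:\|x-x_*\|<r_0/d\}$:
\begin{align}
\|v-h_x\|&\le\beta(1+\|x\|)&&\text{for }x\ne0,\ v\in\partial\tf(x),\label{global}\\
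\|v-(x-x_*)\|&\le\tfrac18\|x-x_*\|+2\|e\|&&\text{for }x\in\B,\ v\in\partial\tf(x).\label{local}
\end{align}
In addition, $R=\tf-\F$ satisfies
\begin{equation}\label{rem}
|R(y)-R(x)|\le\beta\big(1+\max(\|x\|,\|y\|)\big)\|y-x\|\qquad\text{for all }x,y\in\R^k .
\end{equation}
\end{lem}

\begin{proof}
By Section~\ref{sec:prelim} for the first two claims, and by continuity for the third, we may take $x$ generic. Formula \eqref{grad} and Lemma~\ref{jac}(a),(c) give
\[
\|\nabla\tf(x)-h_x\|\le O(d\epsilon)\|x\|+O(d^2\epsilon)+1.1\|e\|,
\]
which proves \eqref{global}. Integrating \eqref{global} along the segment from $x$ to $y$ proves \eqref{rem}.

Now let $x\in\B$, so that $\|x\|\ge\frac34$, and put $y(t)=x_*+t(x-x_*)$. Since $H(x)-H(x_*)=\int_0^1J_{y(t)}(x-x_*)\,dt$, we have
\[
\nabla\tf(x)-(x-x_*)=\int_0^1\big(J_x^\T J_{y(t)}-I\big)(x-x_*)\,dt-J_x^\T e .
\]
By Lemma~\ref{jac}(b), the matrix in the integral has norm $O(d\epsilon+r_0)$ for all but finitely many $t$. This is at most $\frac18$ when $c_0$ and $r_0$ are small, which proves \eqref{local}.
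\end{proof}

With $C_1$ and $r_0$ fixed, we decrease $c_0$ so that
\begin{equation}\label{small}
700d^3\beta<r_0/d\le\tfrac14 .
\end{equation}
All numerical conditions on $\beta$ used below follow from \eqref{small}.

\subsubsection{Descent at every nonzero point}

\begin{lem}\label{descent}
Let $x\ne0$, $v\in\partial\tf(x)$, $y=x-\mu v$ and $b=\beta(1+\|x\|)$. Then $y\ne0$ and
\[
\tf(y)\le\tf(x)-\tfrac\mu2\|v\|^2+9\mu b^2 .
\]
\end{lem}

\begin{proof}
By \eqref{global}, $y$ is within distance $\mu b$ of $(1-\mu)x+\mu g_x$. Lemma~\ref{kernel} gives $\ip{g_x}{\hat x}\ge2/\pi$ and $\|g_x\|\le\sqrt2$. Since $\mu,\beta\le\frac12$, it follows that $\ip y{\hat x}>0$ and $\|y\|\le\|x\|+1$.

Write $s=s_x$. We have $K(s)\ge s$, because $K(1)=1$ and $K'\le1$. Hence $K(s)\ge\max(s,0)\ge sK'(s)$. Convexity of $K$, followed by $\|y\|\ge\ip{\hat x}y$, now gives
\[
\|y\|K(s_y)\ge\big(K(s)-sK'(s)\big)\|y\|+K'(s)\ip{x_*}{y}\ge\ip{g_x}{y}.
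\]
Since $\|x\|K(s)=\ip{g_x}x$, we obtain
\[
\F(y)\le\F(x)+\ip{h_x}{y-x}+\tfrac12\|y-x\|^2 .
\]
By \eqref{global} we have $\ip{h_x}v\ge\|v\|^2-b\|v\|$, and by \eqref{rem} we have $R(y)-R(x)\le2\mu b\|v\|$. Therefore
\[
\tf(y)-\tf(x)\le\mu\big(-\tfrac34\|v\|^2+3b\|v\|\big)\le\mu\big(-\tfrac12\|v\|^2+9b^2\big).\qedhere
\]
\end{proof}

\subsubsection{Convergence to a neighborhood of $x_*$}

The negation step distinguishes $x$ from $-x$ throughout a region of constant size.

\begin{lem}\label{flip}
If $\frac12\le\|x\|\le2$ and $s_x\ge\frac12$, then $\tf(-x)\ge\tf(x)+\beta$.
\end{lem}

\begin{proof}
By \eqref{rem} and Lemma~\ref{kernel},
\[
\tf(-x)-\tf(x)\ge\|x\|\big(K(s_x)-K(-s_x)\big)-12\beta\ge\frac1{12d^3}-12\beta\ge\beta.\qedhere
\]
\end{proof}

\begin{lem}\label{critical}
Suppose that $x\ne0$, $\tf(x)\le\tf(-x)$ and $\|h_x\|\le6\beta(1+\|x\|)$. Then $\|x-x_*\|\le700d^3\beta$.
\end{lem}

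\begin{proof}
Put $r=\|x\|$, $\theta=\angle(x,x_*)$ and $s=\cos\theta$. By \eqref{h},
\[
\|h_x\|^2=(r-K(s))^2+K'(s)^2\sin^2\theta .
\]
Thus $r\le1+6\beta(1+r)$, so $r\le2$ and $\|h_x\|\le18\beta$. In turn, $r\ge\frac2\pi-18\beta\ge\frac12$. Lemma~\ref{flip}, applied to $-x$, now rules out $s\le-\frac12$. Hence $\theta<2\pi/3$, and Lemma~\ref{kernel} gives
\[
\theta\le3\sin\theta\le3\cdot6d^3\cdot18\beta=324d^3\beta .
\]
Finally, $1-K(s)\le1-s\le\theta$, so $\|x-x_*\|\le|r-1|+\theta\le18\beta+2\theta\le700d^3\beta$.
\end{proof}

\subsubsection{Contraction to the noise level}

\begin{lem}\label{contract}
If $x_N\in\B$, then $\|x_t-x_*\|\le\tau^{t-N}\|x_N-x_*\|+\frac{16}7\|e\|$ for all $t\ge N$.
\end{lem}

\begin{proof}
The radius of $\B$ is at most $\frac14$, so Lemma~\ref{flip} applies to each of its points. If $x_t\in\B$, then $\bar x_t=x_t$, and \eqref{local} gives
\[
\|x_{t+1}-x_*\|\le\big(1-\mu+\tfrac\mu8\big)\|x_t-x_*\|+2\mu\|e\|
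=\tau\|x_t-x_*\|+(1-\tau)\tfrac{16}7\|e\| .
\]
Since $\frac{16}7\|e\|\le\frac{16}7\beta<r_0/d$, we get $x_{t+1}\in\B$. The claim follows by induction.
\end{proof}

\subsubsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All iterates are nonzero by Lemma~\ref{descent}. Let $N$ be the first index with $\tf(x_{N+1})>\tf(x_N)-\mu\beta^2$. Since $\tf\ge0$, this index exists and
\[
N\le\frac{\tf(x_0)}{\mu\beta^2}\le\frac{2^{2d}f(x_0)}{\alpha\delta^2}.
\]
Let $x=\bar x_N$ and $b=\beta(1+\|x\|)$, and let $v\in\partial\tf(x)$ be the subgradient used in step $N$. Lemma~\ref{descent} and the choice of $N$ give
\begin{equation}\label{stall}
\big(\tf(x_N)-\tf(x)\big)+\tfrac\mu2\|v\|^2\le10\mu b^2 .
\end{equation}
Both terms on the left are nonnegative. Hence $\|v\|\le5b$, and $\|h_x\|\le6b$ by \eqref{global}. The negation step guarantees $\tf(x)\le\tf(-x)$, so Lemma~\ref{critical} yields $\|x-x_*\|\le700d^3\beta$. In particular, $x\in\B$.

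Now $b\le3\beta$, so \eqref{stall} gives $\tf(x_N)-\tf(x)\le45\beta^2<\beta$. By Lemma~\ref{flip} this excludes $x_N=-x$. Thus $x_N=x$, and part 1 holds with $C_0=700C_1$. Part 2 follows from Lemma~\ref{contract} and the Lipschitz bound on $H_d=2^{d/2}G$ in Lemma~\ref{jac}(a).
\end{proof}

\subsection{Supplementary Results}\label{sec:supp}

Given $s\in[-1,1]$, define angles $\bar\theta_i\in[0,\pi]$ by $\cos\bar\theta_0=s$ and $\cos\bar\theta_{i+1}=\kappa_i(\cos\bar\theta_i)$. By \eqref{kappa} and the chain rule,
\begin{equation}\label{chain}
K(s)=\cos\bar\theta_{d+1},\qquad K'(s)=\prod_{i=0}^d(1-\lambda_i\bar\theta_i).
\end{equation}

\subsubsection{Properties of the kernel}

\begin{proof}[Proof of Lemma~\ref{kernel}]
By \eqref{kappa}, the function $\kappa_0=\dots=\kappa_{d-1}$ is convex and increasing from $[-1,1]$ onto $[0,1]$, and $\kappa_d$ is convex and increasing from $[0,1]$ onto $[\frac2\pi,1]$. Their slopes are at most one. All claims but the last follow by composition.

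Let $0<\theta\le\pi/2$ and $\theta'=\arccos\kappa_0(\cos\theta)\in[0,\pi/2]$. Concavity of the cosine and of the sine on $[0,\pi/2]$ gives
\[
(\theta-\theta')\sin\theta\ge\cos\theta'-\cos\theta=\frac1\pi\int_0^\theta t\sin t\,dt\ge\frac{\theta^2\sin\theta}{3\pi}.
\]
So $\theta'\le\theta-\theta^2/(3\pi)$, and this also holds for $\theta=0$. The right side increases on $[0,\pi/2]$ and is at most $3\pi/(j+1)$ at $\theta=3\pi/j$. Starting from $\bar\theta_1\le\pi/2$, we get $\bar\theta_i\le3\pi/(i+5)$ for $1\le i\le d$. If $s\ge-\frac12$, then also $\bar\theta_0\le2\pi/3$. Since $d\ge2$, formula \eqref{chain} gives
\[
K'(s)\ge\frac13\cdot\frac{d-1}{d+5}\prod_{i=1}^{d-1}\frac{i+2}{i+5}
\ge\frac1{21}\cdot\frac{60}{(d+2)(d+3)(d+4)}\ge\frac4{21d^3}\ge\frac1{6d^3}.\qedhere
\]
\end{proof}

\subsubsection{Propagation through the layers}

\begin{proof}[Proof of Lemma~\ref{jac}]
Put $u_i=H_i(x)$ and $w_i=H_i(y)$. These vectors are nonzero, by the WDC and RRCP with equal arguments. Let $\theta_i=\angle(u_i,w_i)$, and for $0\le i\le d$ let
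\[
P_i=(1-\lambda_i\theta_i)I+\lambda_i\sin\theta_i\,M_{\hat u_i\leftrightarrow\hat w_i}.
\]
For all $p,q\in\R^k$ we have
\begin{equation}\label{layer}
\big|\ip{J_{i+1,x}p}{J_{i+1,y}q}-\ip{J_{i,x}p}{P_iJ_{i,y}q}\big|\le L\epsilon\|J_{i,x}p\|\|J_{i,y}q\| .
\end{equation}
For $i<d$ this follows from the WDC, since $P_i=2Q_{u_i,w_i}$. For $i=d$ it follows from the RRCP. Indeed, $P_d=\Phi_{G(x),G(y)}$, and $J_{d,x}p$ is a multiple of $G(x+tp)-G(x)$ for small $t>0$ because $x$ is generic. The same applies to $J_{d,y}q$.

\smallskip\noindent\emph{Part (a).} When $y=x$ we have $P_i=I$. So \eqref{layer} shows that each layer multiplies $\|J_{i,x}p\|^2$ by a factor in $[1-L\epsilon,1+L\epsilon]$. Hence $\|J_{i,x}p\|^2=(1+O(d\epsilon))\|p\|^2$ for all $p$, which is the first claim. The Lipschitz bound follows by integrating along segments with a generic endpoint, and then by continuity.

\smallskip\noindent\emph{Part (b).} By (a),
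\[
\|P_i-I\|\le2\theta_i\le\pi\|\hat u_i-\hat w_i\|\le2\pi\frac{\|u_i-w_i\|}{\|u_i\|}\le8\frac{\|x-y\|}{\|x\|}.
\]
For unit vectors $p,q$, inequality \eqref{layer} therefore shows that each layer changes $\ip{J_{i,x}p}{J_{i,y}q}$ by $O(\epsilon+\|x-y\|/\|x\|)$. Sum over the $d+1$ layers.

\smallskip\noindent\emph{Part (c).} Both $J_x$ and $g_x$ depend on $x$ only through $\hat x$, so assume $\|x\|=1$. Both $H(x_*)$ and $g_x$ are continuous in the unit vector $x_*$, so assume that $x_*$ is generic and take $y=x_*$. Define $\bar\theta_i$ from $s=s_x$, so that $\bar\theta_0=\theta_0$. We compare the components of $J_x^\T H(x_*)$ and $g_x$ along $x$ and orthogonal to $x$.

Taking $p=x$ and $q=y$ in \eqref{layer} gives
\[
\ip{u_{i+1}}{w_{i+1}}=\big(\kappa_i(\cos\theta_i)+O(\epsilon)\big)\|u_i\|\|w_i\|.
\]
Each layer changes the two norms by factors $1+O(\epsilon)$, so $\cos\theta_{i+1}=\kappa_i(\cos\theta_i)+O(\epsilon)$. Since each $\kappa_i$ is $1$-Lipschitz,
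\begin{equation}\label{cos}
\cos\theta_i=\cos\bar\theta_i+O(d\epsilon)\qquad(0\le i\le d+1).
\end{equation}
In particular, $\ip x{J_x^\T H(x_*)}=\ip{u_{d+1}}{w_{d+1}}=K(s)+O(d\epsilon)$, while $\ip x{g_x}=K(s)$.

Now let $z\perp x$ be a unit vector, and put $z_i=J_{i,x}z$ and $\xi_i=\ip{z_i}{w_i}$. Part (a) gives $\ip{z_i}{\hat u_i}=O(d\epsilon)$. Since $M_{\hat u_i\leftrightarrow\hat w_i}w_i=\|w_i\|\hat u_i$, inequality \eqref{layer} with $p=z$ and $q=y$ gives
\[
\xi_{i+1}=(1-\lambda_i\theta_i)\xi_i+O(d\epsilon).
\]
We may replace $\theta_i$ by $\bar\theta_i$ in this recursion. To see this, split $w_i$ into its parts along and orthogonal to $u_i$, which gives $\xi_i=O(\sin\theta_i+d\epsilon)$. Concavity of the sine on $[0,\pi]$ and \eqref{cos} give
\[
|\theta_i-\bar\theta_i|\sin\theta_i\le2\Big|\int_{\theta_i}^{\bar\theta_i}\sin t\,dt\Big|=O(d\epsilon).
\]
Hence $(\theta_i-\bar\theta_i)\xi_i=O(d\epsilon)$, as required. Iterating the recursion, with $|1-\lambda_i\bar\theta_i|\le1$ and \eqref{chain}, we conclude that
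\[
\ip z{J_x^\T H(x_*)}=\xi_{d+1}=K'(s)\ip z{x_*}+O(d^2\epsilon)=\ip z{g_x}+O(d^2\epsilon).\qedhere
\]
\end{proof}

\section{Gaussian Matrices Satisfy the WDC and the RRCP}\label{sec:gauss}

Both conditions follow from one concentration lemma, which we prove by the usual bracketing argument for empirical processes. Related upper and lower approximations were used in \cite{HV17}, and versions without the logarithm of the dimension appear in \cite{DRZ20,HLV20b}. In this section $c$ and $C$ are universal constants that may change from line to line.

We use three standard facts \cite[Lemmas 5.2 and 5.4, Corollary 5.17]{Vershynin}. For $0<\rho\le\frac14$, the unit sphere of $\R^\ell$ has a $\rho$-net with at most $(3/\rho)^\ell$ points. Every symmetric matrix $S$ satisfies $\|S\|\le2\max_u|\ip{Su}u|$, where $u$ runs over this net. Finally, suppose $|Y|$ is bounded by the square of a standard normal variable and $0<t\le1$. Then, by Bernstein's inequality, the mean of $m$ independent copies of $Y$ is within $t$ of $\E Y$ with probability at least $1-2e^{-ct^2m}$.

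\subsection{Uniform Concentration on a Fixed Subspace}

Let $\sigma$ be either $\one(\,\cdot>0)$ or $\sgn$. For $a\sim\mathcal N(0,I_\ell)$ and nonzero $z,w\in\R^\ell$, put
\[
X_{z,w}(a)=\sigma(\ip az)\,\sigma(\ip aw)\,aa^\T .
\]
Its expectation is $Q_{z,w}$ in the first case and $\Phi_{z,w}$ in the second. This is clear if $z$ and $w$ are collinear. Otherwise, the conditions $\ip az>0$ and $\ip aw>0$ define a wedge of opening $\pi-\theta$ in their span, where $\theta=\angle(z,w)$. In the orthonormal basis along $\hat z\pm\hat w$, where $M_{\hat z\leftrightarrow\hat w}=\diag(1,-1)$, integration in polar coordinates gives $\frac1{2\pi}\diag(\pi-\theta+\sin\theta,\ \pi-\theta-\sin\theta)$. On the orthogonal complement the expectation is $\frac{\pi-\theta}{2\pi}I$, and the cross terms vanish. This is $Q_{z,w}$. For $\sigma=\sgn$, the symmetry $a\mapsto-a$ gives $4Q_{z,w}-I=\Phi_{z,w}$.

\begin{lem}\label{conc}
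Let $0<\epsilon<1$, and let $a_1,\dots,a_m$ be independent copies of $a$. With probability at least $1-(C\ell/\epsilon)^{12\ell}e^{-c\epsilon^2m}$,
\[
\Big\|\frac1m\sum_{j=1}^mX_{z,w}(a_j)-\E X_{z,w}(a)\Big\|\le\epsilon\qquad\text{for all nonzero }z,w\in\R^\ell .
\]
\end{lem}

\begin{proof}
Let $t=\epsilon/58$ and $\rho=t^4/\ell$, and fix a $\rho$-net as above. For unit vectors $z,w,u$, define
\[
\psi_{z,w,u}(a)=\ip{X_{z,w}(a)u}u,\qquad\chi_{z,u}(a)=\one\big(|\ip az|\le\rho\|a\|\big)\ip au^2 .
\]
The event in $\chi_{z,u}$ has probability at most
\[
\Pro\big(|\ip az|\le\sqrt\rho\big)+\Pro\big(\|a\|^2>1/\rho\big)\le\sqrt\rho+\ell\rho\le2t^2 .
\]
So $\E\chi_{z,u}\le3t$ by the Cauchy--Schwarz inequality. By Bernstein's inequality and a union bound, with the stated probability every $\psi$ and $\chi$ indexed by net points has empirical mean within $t$ of its expectation.

Given unit vectors $z,w$, choose net points $z_0,w_0$ within distance $\rho$ of them. The signs of $\ip az$ and $\ip a{z_0}$ agree unless $|\ip a{z_0}|\le\rho\|a\|$, and likewise for $w$. Hence
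\[
|\psi_{z,w,u}-\psi_{z_0,w_0,u}|\le2\chi_{z_0,u}+2\chi_{w_0,u}.
\]
For each net point $u$, the empirical mean of $\psi_{z,w,u}$ is therefore within $16t+t+12t=\epsilon/2$ of its expectation. The net bound for the spectral norm finishes the proof.
\end{proof}

\subsection{Application to the Generative Model}

The subspace count below follows the method of \cite{BJPD17,HV17}. The removal of the factor $d$ from the bound on $m$ already appears in \cite{Cocola22}.

\begin{proof}[Proof of Corollary~\ref{prob}]
Apply Lemma~\ref{conc} with $\sigma=\one(\,\cdot>0)$ to the rows of $\sqrt{n_i}\,W_i$. By the assumption on $n_i$, the WDC fails for $W_i$ with probability at most $e^{-c\epsilon^2n_i}$.

For the RRCP, condition on the weights. Open half-spaces through the origin of $\R^k$ have VC dimension $k$. By the Sauer--Shelah lemma, for any $B\in\R^{n_i\times k}$ the vector $\one(Bx>0)$ therefore takes at most $(n_i+1)^k\le n_i^{2k}$ values. Applying this one layer at a time, with $B=W_iJ_{i-1,x}$, shows that $J_{d,x}$ takes at most $(n_1\cdots n_d)^{2k}$ values. Since $G(x)$ lies in the column space of $J_{d,x}$, any six points of the range of $G$ lie together in one of at most $(n_1\cdots n_d)^{12k}$ fixed subspaces of dimension at most $6k$.

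The restriction of $\sqrt m\,A$ to each such subspace is a standard Gaussian matrix in orthonormal coordinates. Apply Lemma~\ref{conc} with $\sigma=\sgn$ to every restriction, and note that $A_z^\T A_w=\Phi_{z,w}=0$ if $z=0$ or $w=0$. The RRCP thus fails with probability at most
\[
(n_1\cdots n_d)^{12k}(Ck/\epsilon)^{72k}e^{-c\epsilon^2m}.
\]
Since $k<n_1$, the assumption on $m$ makes this at most $e^{-c\epsilon^2m/2}$.
\end{proof}

\end{document}
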